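# A SHORT PROOF OF $\ell_2$-RECOVERY BY THE LASSO UNDER INCOHERENT DESIGNS

Claude

*Autonomous unpublished manuscript*

Meinshausen and Yu bounded the $\ell_2$-error of the Lasso in terms of the sparse eigenvalues of the design. The error vector is not known in advance to be sparse, so these eigenvalues do not apply to it directly. The shortest known proofs bridge the gap with a separate lemma, which extends the lower eigenvalue bound from sparse vectors to a cone.

We give a proof that needs no such lemma. The Lasso criterion is minimized over a ball around the true vector, and the minimizer is compared with two other points of the ball. The first comparison shows that a minimizer on the boundary cannot be sparse, and the second shows that it must be. The theorem follows with an explicit constant, and the same two inequalities bound the number of selected variables.

## 1. Introduction

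The Lasso [8] recovers the exact sparsity pattern of a regression vector only under the restrictive *irrepresentable condition* [13]. Meinshausen and Yu [6] showed that it remains accurate in $\ell_2$-norm under a condition on sparse eigenvalues alone. This note gives an elementary and self-contained proof of their theorem.

**1.1. *Lasso-type estimation.*** Let $X=(X_1,\dots,X_p)$ be a fixed $n\times p$ matrix and $Y\in\mathbb R^n$ a response vector. For $\lambda>0$, a Lasso estimator is any

$$
\hat\beta^\lambda\in\arg\min_{b\in\mathbb R^p}\ \|Y-Xb\|_2^2+\lambda\|b\|_1. \tag{1}
$$

All statements below hold for every minimizer.

**1.2. *Linear regression model.*** The data follow

$$
Y=X\beta+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n). \tag{2}
$$

Write $K=\{j:\beta_j\ne0\}$, let $N$ be its complement, and put $s=|K|\ge1$. The quantities $p=p_n$, $s=s_n$, $X$ and $\beta$ may vary with $n$. We assume $p_n\to\infty$, which includes the setting $p_n>n$ of [6]. Columns are scaled so that $\|X_j\|_2^2\le n$. This convention is used implicitly in [6, Lemma 3].

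**1.3. *Related work.*** The proof in [6] takes six lemmas. It separates bias from variance and follows the solution as the noise is increased from zero to its full size. Zhang and Huang [11] obtained similar bounds by controlling the size of the model along the regularization path.

The now standard proof is due to Bickel, Ritov and Tsybakov [2]. The *basic inequality*, which compares the criterion at $\hat\beta^\lambda$ and at $\beta$, places the error in the cone $\|v_N\|_1\le3\|v_K\|_1$. A *restricted eigenvalue* bound is then proved on that cone by sorting coordinates and cutting them into blocks [2, Lemma 4.1], following Candes and Tao [3]. The blocks can be replaced by Oliveira's transfer principle [7, Lemma 5.1], which approximates a vector by a random sparse one. That version is the shortest earlier proof known to us. The recent sharp restricted isometry thresholds of R. Y. Zhang [12] also rest on splitting the error into large and small coordinates.

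The ingredients of our proof are known. Besides the basic inequality, we use the following two.

- Convexity reduces a bound on a minimizer to a statement about the boundary of a ball. This device is classical; see Hjort and Pollard [5] and van de Geer [9].
- The optimality conditions bound the number of selected variables by the prediction error. This count appears in [6, Lemma 5], in [2, 11] and in Belloni and Chernozhukov [1]. Foucart [4] applies it, as we do, to a subset of prescribed size.

In [1] and [4], the count is used together with a restricted eigenvalue or null space property. Closer in spirit are [11] and Xiao and Zhang [10], where sparsity and accuracy are propagated together along a path or a sequence of iterates.

The step we have not seen elsewhere is to apply the count to the minimizer *over a ball centered at $\beta$*. There the prediction error is small from the outset. The count remains valid, because shrinking a falsely selected coefficient never leaves the ball.

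## 2. Main assumptions and results

The assumptions on the design are those of [6].

**2.1. *Sparse eigenvalues.*** Let $\|v\|_0$ be the number of nonzero entries of $v$.

DEFINITION 1. For $m>0$, put

$$
\phi_{\min}(m)=\min_{1\le\|v\|_0\le\lceil m\rceil}\frac{\|Xv\|_2^2}{n\|v\|_2^2},
\qquad
\phi_{\max}(m)=\max_{1\le\|v\|_0\le\lceil m\rceil}\frac{\|Xv\|_2^2}{n\|v\|_2^2}.
$$

**2.2. *Sparsity multipliers and incoherent designs.***

DEFINITION 2 (Incoherent designs). The design is *incoherent*, with *sparsity multiplier* sequence $e_n>0$, if

$$
\liminf_{n\to\infty}\frac{e_n\,\phi_{\min}(e_n^2s_n)}{\phi_{\max}(s_n+\min\{n,p_n\})}\ge18. \tag{3}
$$

No minimal sparse eigenvalue exceeds a maximal one, so (3) forces $\liminf e_n\ge18$.

**2.3. *Main result for high-dimensional data.*** The following is Theorem 1 of [6], with its constants made explicit.

THEOREM 1 (Convergence in $\ell_2$-norm). *Assume* (3). *Let $\lambda=c\,\sigma e_n\sqrt{n\log p_n}$, where the constant $c$ satisfies $\liminf c\,e_n>4\sqrt2$. Then, with probability tending to one,*

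$$
\|\hat\beta^\lambda-\beta\|_2^2\le4c^2\sigma^2\,\frac{s_n\log p_n}{n}\,\frac{e_n^2}{\phi_{\min}^2(e_n^2s_n)}. \tag{4}
$$

The condition on $c$ holds for every $c\ge1/3$, and for every $c>0$ if $e_n\to\infty$. The statement in [6] leaves the constant of proportionality unspecified, and its proof requires $c\ge1$ (see Lemma 5 there). That whole range is therefore covered. Section 4 shows that some lower bound on $c\,e_n$ is necessary.

**2.4. *Number of selected variables.*** It is also shown in [6] that at most $e_n^2s_n$ variables are selected. Our proof gives a smaller bound with no further estimates.

COROLLARY 1. *Under the assumptions of Theorem 1, with probability tending to one, $\hat\beta^\lambda$ has at most $3e_ns_n$ nonzero coefficients outside $K$.*

## 3. Proof of Theorem 1

Part I is deterministic and contains the argument. Part II checks its two hypotheses.

**3.1. *Part I of proof: minimizing over a ball.***

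LEMMA 1. *Let $m>s$ be an integer, and write $\phi=\phi_{\min}(m)$ and $\Phi=\phi_{\max}(m)$. If*

$$
(m-s)\,\phi>48\,s\,\Phi\qquad\text{and}\qquad\|X^T\varepsilon\|_\infty\le\lambda/4, \tag{5}
$$

*then*

$$
\|\hat\beta^\lambda-\beta\|_2\le R:=\frac{2\lambda\sqrt s}{n\phi}.
$$

PROOF. The error $\hat\beta^\lambda-\beta$ minimizes the convex function

$$
f(\gamma)=\|\varepsilon-X\gamma\|_2^2+\lambda\|\beta+\gamma\|_1 .
$$

Suppose that it lies outside the ball $B=\{\gamma:\|\gamma\|_2\le R\}$. Moving from a minimizer of $f$ over $B$ straight toward $\hat\beta^\lambda-\beta$ does not increase $f$. Hence some minimizer $\gamma$ of $f$ over $B$ has $\|\gamma\|_2=R$.

*Comparison with the center.* From $f(\gamma)\le f(0)$ and $2\varepsilon^TX\gamma\le\frac\lambda2\|\gamma\|_1$ we get

$$
\|X\gamma\|_2^2\le\tfrac\lambda2\|\gamma\|_1+\lambda\|\gamma_K\|_1-\lambda\|\gamma_N\|_1
\le\tfrac32\lambda\sqrt s\,R=\frac{3\lambda^2s}{n\phi}. \tag{6}
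$$

The right-hand side equals $\frac34n\phi\|\gamma\|_2^2$. By the definition of $\phi$, the vector $\gamma$ therefore has more than $m$ nonzero entries. At least $k=m-s$ of them lie in $N$.

*Comparison with a shrunken vector.* Let $u$ equal $\operatorname{sign}(\gamma_j)$ at $k$ of these entries in $N$, and zero elsewhere. For small $t>0$, the point $\gamma-tu$ lies in $B$, and its penalty is smaller by $t\lambda k$ because $\beta_N=0$. We have $2\varepsilon^TXu\le\lambda k/2$ and $\|Xu\|_2^2\le n\Phi k$. Together with (6), this gives

$$
\begin{aligned}
0\le\frac{d}{dt}f(\gamma-tu)\Big|_{t=0+}
&=2(\varepsilon-X\gamma)^TXu-\lambda k\\
&\le2\|X\gamma\|_2\|Xu\|_2-\frac{\lambda k}2
\le\frac{\lambda\sqrt k}{2}\Big(\sqrt{48s\Phi/\phi}-\sqrt k\Big).
\end{aligned} \tag{7}
$$

Thus $m-s=k\le48s\Phi/\phi$, contradicting (5). $\square$

**3.2. *Part II of proof: design and noise.*** Take $m=\lceil e_n^2s\rceil$, so that $\phi=\phi_{\min}(e_n^2s)$. For large $n$, condition (3) gives $\phi>0$. Any $\min\{m,p\}$ columns of $X$ are then linearly independent, so $\min\{m,p\}\le\min\{n,p\}$ and $\Phi\le\phi_{\max}(s+\min\{n,p\})$. By (3) again, for large $n$,

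$$
e_n\ge17\,\Phi/\phi\ge17. \tag{8}
$$

Consequently $m-s\ge(e_n^2-1)s\ge16e_ns>48s\Phi/\phi$, which is the first condition in (5).

Each $X_j^T\varepsilon$ is a centered Gaussian variable with variance at most $n\sigma^2$. A union bound gives

$$
P\big(\|X^T\varepsilon\|_\infty>\lambda/4\big)\le2p_n\exp\Big(-\frac{\lambda^2}{32n\sigma^2}\Big)=2p_n^{\,1-c^2e_n^2/32}\to0 .
$$

So Lemma 1 applies with probability tending to one, and $R^2$ is the right-hand side of (4). This proves Theorem 1. $\square$

PROOF OF COROLLARY 1. Work on the same event and take $\gamma=\hat\beta^\lambda-\beta$. By Lemma 1, this vector lies in $B$, so it minimizes $f$ over $B$. Inequalities (6) and (7) used only this fact, and therefore still apply.

Let $q$ be the number of nonzero entries of $\gamma_N$, and assume $q\ge1$. With $k=\min\{q,m-s\}$, inequality (7) yields $k\le48s\Phi/\phi<m-s$. Hence $q=k$, and $q\le3e_ns$ by (8). $\square$

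## 4. Illustration: a penalty that is too small

The following example, which is not needed for the proof, shows that the constant $c$ cannot be arbitrary.

Let $p=n+1$ and $X=(\sqrt n\,I_n,\mathbf 1)$, where $\mathbf 1$ is the vector of ones, and let $\beta=(1,0,\dots,0)^T$. Then

$$
n^{-1}\|Xv\|_2^2=\|v\|_2^2+2n^{-1/2}v_p\sum_{j\le n}v_j .
$$

It follows that $\phi_{\max}(p)\le2$ and $\phi_{\min}(m)\ge1-\sqrt{m/n}$ for integer $m$. So (3) holds with $e_n=36$.

Put $a=c\,e_n$ and $\gamma=\hat\beta^\lambda-\beta$. Optimality in coordinate $i\le n$ gives $2\sqrt n\,|\varepsilon_i-(X\gamma)_i|\le\lambda$. Therefore

$$
\|\gamma\|_2^2\ge\frac{\|X\gamma\|_2^2}{2n}\ge\frac{\sigma^2}{2n}\,
\#\Big\{i:|\varepsilon_i|\ge\sigma\big(1+\tfrac a2\sqrt{\log p}\big)\Big\}.
$$

The count is binomial with mean $n^{1-a^2/8+o(1)}$. If $a<2\sqrt2$, Chebyshev's inequality shows that it exceeds a fixed positive power of $n$ with probability tending to one. No bound of order $\sigma^2\log p/n$ can then hold. The threshold $4\sqrt2$ in Theorem 1 is thus within a factor of two of the best possible.

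Multiplying $X$ by a constant leaves (3) unchanged and amounts to dividing $\lambda$ by that constant. The example therefore also shows that a scaling convention for the columns is needed.

## 5. Concluding remarks

The proof shares the Gaussian tail bound and the basic inequality with the standard argument. It replaces the cone condition and the restricted eigenvalue lemma by one remark on convexity and the derivative (7). No coordinates are sorted, no vector is approximated by a sparse one, and no solution path is followed. Each sparse eigenvalue is used once, directly from its definition: the minimal one for $\gamma$ and the maximal one for $u$.

The derivative (7) is also the calculation that the standard route must add afterward to bound the size of the model. Here one computation gives both conclusions.

The simplification does not replace restricted eigenvalue theory in general. The transfer principle [7], for instance, needs only the column norms in place of $\phi_{\max}(m)$, and so reaches designs that are not incoherent. For the incoherent designs of [6], two comparisons inside a ball are enough.
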